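\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\uno{\mathbf{1}}
\def\la{\lambda}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\EOE{\hfill$\triangle$}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Schur-Horn theorem and thermalizing unitaries]{The Schur-Horn theorem for marginals and symmetrically thermalizing unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_\beta$ be the Gibbs state of a Hamiltonian at inverse temperature $\beta$. A unitary is symmetrically thermalizing if it carries $\rho_\beta^{\otimes n}$ to a state all of whose marginals equal $\rho_{\beta'}$. Bakhshinezhad et al.\ conjectured that, for $n=2$, such unitaries exist whenever $\beta'\le\beta$, and they proved this up to dimension four. We prove the conjecture in every dimension, finite or infinite, and for every $n\ge2$. In finite dimensions, the marginals of $\rho^{\otimes n}$ can be made proportional to $f(\rho)$ for any positive, non decreasing, concave function $f$. The proof reduces the problem to the construction of projections with prescribed marginals, which we obtain from frames with prescribed norms. As a consequence, we find the exact energy cost of correlating identical thermal systems.
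\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a selfadjoint operator on a separable Hilbert space $\cH$. Whenever $\tr e^{-\beta H}<\infty$, denote by $\rho_\beta=e^{-\beta H}/\tr e^{-\beta H}$ its Gibbs state. For a state $R$ on $\cH^{\otimes n}$, let $R_{(i)}$ be its $i$-th marginal, that is, its partial trace over all the other factors. Given $n\ge2$ and $\beta'\le\beta$, we look for a unitary $U$ on $\cH^{\otimes n}$ such that
\begin{equation}\label{stu}
\big(U\rho_\beta^{\otimes n}U^*\big)_{(i)}=\rho_{\beta'}\ ,\qquad 1\le i\le n\ .
\end{equation}
Such a $U$ is called a \emph{symmetrically thermalizing unitary}.

The problem comes from quantum thermodynamics. Correlating $n$ thermal systems by a unitary costs energy. The maximum entropy principle bounds the correlation that a given amount of energy can produce, and the bound is attained by any $U$ satisfying \eqref{stu}. Huber, Perarnau-Llobet, Hovhannisyan, Skrzypczyk, Kl\"ockl, Brunner and Ac\'{\i}n \cite{Hub} solved \eqref{stu} for $n=2$ when the energy levels are equally spaced, and when the temperature difference is large enough. The general case was left open; see the survey \cite{Vit}. Bakhshinezhad, Clivaz, Vitagliano, Erker, Rezakhani, Huber and Friis \cite{Bak} put forward the hypothesis that, for $n=2$, a solution exists for every $H$ and all $\beta'\le\beta$. They proved it in dimensions $3$ and $4$. To our knowledge, it has remained open in every dimension $d\ge5$. The analogous statement for two different Hamiltonians is false \cite{Vit}, \cite{Bak}.

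We show that \eqref{stu} always has a solution. If $\dim\cH<\infty$, we prove more. For every invertible state $\rho$, every $n\ge2$ and every non decreasing concave function $f\ge0$ with $f(\rho)\ne0$, there is a unitary $U$ with
\begin{equation}\label{conc}
\big(U\rho^{\otimes n}U^*\big)_{(i)}=\frac{f(\rho)}{\tr f(\rho)}\ ,\qquad 1\le i\le n
\end{equation}
(Theorem \ref{main}). The choice $f(y)=y^{\beta'/\beta}$ gives \eqref{stu}. If $\dim\cH=\infty$, we obtain \eqref{stu} under the sole assumption that $\rho_{\beta'}$ exists (Theorem \ref{infi}). The right hand side of \eqref{conc} is majorized by $\rho$, but it cannot be replaced by an arbitrary state majorized by $\rho$ (Example \ref{nomaj}).

One step of our proof is related to an idea of Antezana, Massey, Ruiz and Stojanoff \cite{AMRS}. To prescribe the norms of a frame with a given frame operator is to prescribe the diagonal of that operator, enlarged by a zero block, so existence is decided by the Schur-Horn theorem. For $n=2$, equation \eqref{stu} is a two sided frame problem for matrices (Remark \ref{twosided}). When the spectrum is that of a projection, we solve the instances we need by gluing a $0$-$1$ matrix to the Gram matrix of a frame with prescribed norms. Our passage to infinite dimensions resembles \cite[Section 5]{AMRS}, where a finite head and an infinite tail are treated separately.

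Two more ideas come from earlier work. The use of Schur-Horn rotations on subspaces whose off diagonal entries are invisible to the marginals is due to \cite{Hub} and \cite{Bak}. The convexity of the set of spectra of a state and its marginals follows from Kirwan's theorem \cite{Kir}; see \cite{Kly}, \cite{CHM}. It allows us to cut the spectrum of a product state into flat layers and to use a different unitary for each layer. Because of this step, the unitaries we obtain are not explicit. The main new ingredient is the choice of the marginals of the layers, made in Proposition \ref{nivel}.

The paper is arranged as follows. Section 2 contains the notation and the results that we quote. In section 3 we construct projections with prescribed marginals. In section 4 we apply them to product states and prove \eqref{conc}. Section 5 deals with the infinite dimensional case. Section 6 contains two examples and the thermodynamic consequences.

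\section{Notations and preliminaries.}

We write $\I_m=\{1,\dots,m\}$. For a vector $a$ with non negative entries, $|a|$ is the sum of its entries and $M_a$ is the diagonal operator with diagonal $a$. We denote by $\uno_m$ the vector whose first $m$ entries are $1$ and whose other entries are $0$; its length will be clear from the context. The \emph{eigenvalue list} of a positive matrix is the vector of its eigenvalues, with multiplicity, in non increasing order. The symbols $a\otimes b$ and $a^{\otimes n}$ stand for the eigenvalue lists of $M_a\otimes M_b$ and $M_a^{\otimes n}$. The canonical basis is $\{e_x\}$, and $E_{xy}$ are the matrix units. Finally, $y_+=\max(y,0)$ for $y\in\R$.

\subsection*{Majorization and frames.}
For a summable non negative sequence $a$, finite or not, let $U_m(a)=\sup_{\#F=m}\sum_{x\in F}a_x$. We write $c\prec b$ if $|c|=|b|$ and $U_m(c)\le U_m(b)$ for every $m$.

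\begin{teo}[Schur-Horn]\label{sh}
Suppose that $c\prec b$, and that one of the following holds:
\begin{enumerate}
\item[1.] $b,c\in\R^d$ \cite{Horn}.
\item[2.] $b,c$ are infinite summable sequences of strictly positive numbers \cite{KW}.
\end{enumerate}
Then some operator unitarily equivalent to $M_b$ has diagonal $c$. \qed
\end{teo}

\begin{rem}\label{gram}
Let $c\in[0,1]^d$ be such that $s=|c|$ is an integer. Then $c\prec\uno_s$. Hence there is an orthogonal projection $\Gamma$ on $\C^d$, of rank $s$, with diagonal $c$. In the terms of \cite[Section 4]{AMRS}, $\Gamma$ is the Gram matrix of a Parseval frame for $\C^s$ with squared norms $c$. \EOE
\end{rem}

\subsection*{Marginals.}
Let $\cK_n$ be the set of all tuples $(\la^1,\dots,\la^n,\nu)$ formed by the eigenvalue lists of $R_{(1)},\dots,R_{(n)}$ and $R$, where $R$ is a positive operator on $(\C^d)^{\otimes n}$.

\begin{teo}[\cite{Kir}; see also \cite{Kly}, \cite{CHM}]\label{kirwan}
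$\cK_n$ is a closed convex cone. \qed
\end{teo}

This is Kirwan's convexity theorem for the action of $\mathcal U(d)^n\times\mathcal U(d^n)$ on the projective space of $(\C^d)^{\otimes n}\otimes\C^{d^n}$. The moment map sends a unit vector to its $n+1$ marginals, and the last of these has the same eigenvalues as the state on $(\C^d)^{\otimes n}$ that the vector purifies. It is essential here that all the lists are ordered.

\begin{fed}
A pair $(\la,\nu)$ of non increasing vectors is \emph{$n$-admissible} if $(\la,\dots,\la,\nu)\in\cK_n$. \EOE
\end{fed}

The $n$-admissible pairs form a closed convex cone. If $(\la,\nu)$ is $n$-admissible and $R$ has eigenvalue list $\nu$, there is a unitary $U$ such that every marginal of $URU^*$ equals $M_\la$. Indeed, the marginals can be diagonalized separately by a tensor product of unitaries.

\begin{rem}\label{twosided}
Identify $\C^d\otimes\C^d$ with the space of $d\times d$ matrices, with the Hilbert-Schmidt norm. Then $(\la,\nu)$ is $2$-admissible if and only if there are mutually orthogonal matrices $F_s$ such that
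$$
\|F_s\|_2^2=\nu_s\qquad\text{and}\qquad\sum_sF_sF_s^*=\sum_sF_s^*F_s=M_\la\ .
$$
So the norms and two frame operators are prescribed at once. \EOE
\end{rem}

\section{Projections with prescribed marginals.}

The integer part of the marginals will be carried by the vectors $e_x\otimes e_y$ with $x\ne y$. The rest will be carried by a Gram matrix acting on the vectors $e_x\otimes e_x$.

\begin{lem}\label{pega}
Let $\la\in\R^d$ be non negative, with $r=|\la|$ an integer. Suppose that there is a symmetric $d\times d$ matrix $T$, with entries in $[0,1]$ and zero diagonal, whose row sums $m_x$ are integers satisfying $\la_x-1\le m_x\le\la_x$. Then there is a projection of rank $r$ on $\C^d\otimes\C^d$ both of whose marginals equal $M_\la$.
\end{lem}

\begin{proof}
Consider the polytope of all matrices with entries in $[0,1]$ and zero diagonal whose $x$-th row and $x$-th column both add up to $m_x$, for every $x$. It contains $T$. The incidence matrix of a bipartite graph is totally unimodular, so the vertices of this polytope are integral \cite[Chapter 19]{Sch}. Let $B$ be a vertex. It is a $0$-$1$ matrix.

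The numbers $c_x=\la_x-m_x$ lie in $[0,1]$ and have an integer sum. Take a projection $\Gamma$ with diagonal $c$, as in Remark \ref{gram}, and define
$$
P=\sum_{x\ne y}B_{xy}\,E_{xx}\otimes E_{yy}+\sum_{x,y}\Gamma_{xy}\,E_{xy}\otimes E_{xy}\ .
$$
The two sums are projections with orthogonal ranges. Both partial traces of $E_{xy}\otimes E_{xy}$ vanish if $x\ne y$. Hence $P_{(1)}=P_{(2)}=M_m+M_c=M_\la$, and $\tr P=r$.
\end{proof}

\begin{pro}\label{proy}
Let $1\le k\le d$, and let $\la\in\R^d$ be non negative and non increasing, with $r=|\la|$ an integer. Denote $\ell=\#\{j>k:\la_j=k\}$. Assume that
$$
\la_1=\dots=\la_k\le k+\ell\qquad\text{and}\qquad\la_j\le k\quad\text{for } j>k\ .
$$
Then there is a projection of rank $r$ on $\C^d\otimes\C^d$ both of whose marginals equal $M_\la$. In particular, $(\la,\uno_r)$ is $2$-admissible.
\end{pro}

\begin{proof}
We construct a matrix $T$ as in Lemma \ref{pega}. Put $m_{d+1}=0$.

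Suppose first that $\la_1\le k$. Let $m_x=(\lceil\la_x\rceil-1)_+$. These integers are non increasing, and $m_1=\dots=m_k\le k-1$. If $k=1$, take $T=0$. Otherwise let $K_i$ be the matrix with ones at the off diagonal places of $\I_i\times\I_i$ and zeros elsewhere, and take
$$
T=\sum_{i=k}^d\frac{m_i-m_{i+1}}{i-1}\,K_i\ .
$$
Its row sums are the $m_x$, and its entries lie between $0$ and $m_k/(k-1)\le1$.

Suppose now that $\la_1>k$, so that $\ell\ge1$. Let $\Delta=\lceil\la_1\rceil-1$. Then
\begin{equation}\label{delta}
k\le\Delta\le k-1+\ell\ .
\end{equation}
Put $m_x=\Delta$ for $x\le k$ and $m_j=\lfloor\la_j\rfloor$ for $j>k$. Since $m_{k+1}=\dots=m_{k+\ell}=k$, the vector $m$ is a convex combination of the vectors
$$
\big(\underbrace{\Delta,\dots,\Delta}_{k},\underbrace{k,\dots,k}_{i},0,\dots,0\big)\ ,\qquad\ell\le i\le d-k\ ,
$$
with weights $(m_{k+i}-m_{k+i+1})/k$. So it is enough to find, for each of these vectors, a symmetric matrix with zero diagonal and entries in $[0,1]$ having it as its vector of row sums.

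Let $L=\{k+1,\dots,k+i\}$ and $w=\Delta-k+1\in[1,i]$. We take the off diagonal entries to be constant on each block, as in the table, and all other entries to be zero:
$$
\begin{array}{c|ccc}
 &\I_k\times\I_k&\I_k\times L\ \text{ and }\ L\times\I_k&L\times L\\[2pt] \hline
i\le k&\dfrac{\Delta-i}{k-1}\rule{0pt}{20pt}&1&0\\[10pt]
i>k&1&\dfrac wi&\dfrac{k\,(1-w/i)}{i-1}
\end{array}
$$
If $k=1$, the first block has no off diagonal places, and in the first line $\Delta=i=1$. By \eqref{delta}, all the entries lie in $[0,1]$. The row sums are $\Delta$ on $\I_k$ and $k$ on $L$.
\end{proof}

Some of the vectors that arise in the next section are not ordered. The following lemma shows that, in the range where we need it, it suffices that they be ordered on average.

\begin{lem}\label{canje}
Let $k<d$. Consider finitely many vectors $\la^s\in[0,k]^d$, each constant on $\I_k$ and non increasing on $\{k+1,\dots,d\}$, with $r_s=|\la^s|$ an integer. Let $w_s>0$ be such that
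$$
\sum_sw_s\,(\la^s_k-\la^s_{k+1})\ge0\ .
$$
Then the pair $\big(\sum_sw_s\la^s,\ \sum_sw_s\uno_{r_s}\big)$ is $2$-admissible.
\end{lem}

\begin{proof}
Call a vector \emph{good} if it is non negative, non increasing and constant on $\I_k$. Write $\la^s=\xi^s+\alpha_s\uno_k$, where $\alpha_s=\la^s_k-\la^s_{k+1}$. Then $\xi^s$ is good, with first entry $\la^s_{k+1}\le k$. Let
$$
A_+=\sum_{\alpha_s\ge0}w_s\alpha_s\ ,\qquad A_-=-\sum_{\alpha_s<0}w_s\alpha_s\ ,
$$
so that $A_+\ge A_-$. We shall find good vectors $\mu^s\in[0,k]^d$ with $|\mu^s|=r_s$ and $\sum_sw_s\mu^s=\sum_sw_s\la^s$. The lemma then follows from Proposition \ref{proy} and Theorem \ref{kirwan}. If $A_-=0$, take $\mu^s=\la^s$. Assume that $A_->0$.

If $\alpha_s<0$, then $|\xi^s|=r_s-k\alpha_s>r_s$, and we put $\mu^s=(r_s/|\xi^s|)\,\xi^s$. The vector
$$
\sigma=\sum_{\alpha_s<0}w_s\,(\xi^s-\mu^s)
$$
is good, and $|\sigma|=kA_-$. In particular $\sigma_1\le A_-$. If $\alpha_s\ge0$, we put
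$$
\mu^s=\xi^s+\frac{\alpha_s}{A_+}\,\big((A_+-A_-)\uno_k+\sigma\big)\ .
$$
This vector is good, its sum is $|\xi^s|+k\alpha_s=r_s$, and its first entry is at most $\la^s_{k+1}+\alpha_s=\la^s_k\le k$. Finally,
$$
\sum_sw_s\mu^s=\sum_sw_s\xi^s+(A_+-A_-)\uno_k=\sum_sw_s\la^s\ .\qedhere
$$
\end{proof}

\section{Product states with prescribed marginals.}

In this section we fix $p\in\R^d$ with $p_1\ge\dots\ge p_d>0$ and $|p|=1$. For $1\le k\le d$, let
$$
p^{(k)}=\big(\min(p_x,p_k)\big)_{x\in\I_d}\qquad\text{and}\qquad Z_k=|p^{(k)}|\ .
$$
Every target in \eqref{conc} is a convex combination of the vectors $p^{(k)}/Z_k$. We first reach a related vector, which is constant on $\I_k$ and proportional to $p$ outside $\I_k$.

\subsection*{Levelling the largest eigenvalues}

\begin{fed}
For $k<d$, let $\cA_k$ be the set of non increasing vectors $a\in\R^d$, with $|a|=1$, for which there is a number $\ga_a>0$ such that
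$$
a_j=\ga_a\,p_j\quad\text{for } j>k\ ,\qquad\text{and}\qquad a_k\ge\ga_a\,p_k\ .
$$
Let $\cA_k^\flat$ be the set of those $a\in\cA_k$ which are constant on $\I_k$. \EOE
\end{fed}

Clearly $p\in\cA_k$. If $a\in\cA_k$, then $a\ge\ga_ap^{(k)}$ entrywise, and so $\ga_aZ_k\le1$. The set $\cA_k^\flat$ is convex, because it consists exactly of the vectors
\begin{equation}\label{flat}
\ga\,p^{(k)}+(1-\ga Z_k)\,\frac{\uno_k}k\ ,\qquad0<\ga\le\frac1{Z_k}\ .
\end{equation}

\begin{pro}\label{nivel}
Let $k<d$ and $a,b\in\cA_k$. Then there is $c\in\cA_k^\flat$ such that $(c,\,a\otimes b)$ is $2$-admissible.
\end{pro}

\begin{proof}
Denote $I=\I_k$, $J=\I_d\setminus I$, $s_0=\ga_a\ga_b\,p_k$ and $\theta=s_0p_k$.

\medskip\noindent
\textbf{Step 1: the vector $c$.} For $s>0$, let
$$
u(s)=\#\{y:\ga_ab_y>s\}\ ,\qquad v(s)=\#\{x:\ga_ba_x>s\}\ .
$$
If $s<s_0$, all the indices of $I$ are counted, and
$$
u(s)=v(s)=k+\#\{j\in J:\ga_a\ga_bp_j>s\}\ .
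$$
If $s\ge s_0$, no index of $J$ is counted, so $u(s),v(s)\le k$. Therefore the functions
\begin{align*}
g(s)&=\begin{cases}u(s)&\text{if } s<s_0\ ,\\ \min\big(u(s)+v(s),\,k\big)&\text{if } s\ge s_0\ ,\end{cases}\\
\varphi(s)&=\begin{cases}k&\text{if } s<s_0\ ,\\ \big(u(s)+v(s)-k\big)_+&\text{if } s\ge s_0\ ,\end{cases}
\end{align*}
are non increasing, and $0\le\varphi\le k$.

Let $\ga=\int_0^\infty g(s)\,ds>0$. We have
$$
\int_0^\infty u=\ga_a\ ,\qquad\int_0^\infty v=\ga_b\ ,\qquad\int_0^{s_0}u=\int_0^{s_0}v=\ga_a\ga_bZ_k\ .
$$
Hence $\ga\le\ga_a+\ga_b-\ga_a\ga_bZ_k$, which gives
$$
1-\ga Z_k\ge(1-\ga_aZ_k)(1-\ga_bZ_k)\ge0\ .
$$
Let $c\in\cA_k^\flat$ be the vector \eqref{flat} with this value of $\ga$.

\medskip\noindent
\textbf{Step 2: the layers.} For $t>0$, let
$$
S_t=\{(x,y):a_xb_y>t\}\ ,\qquad r(t)=\#S_t\ ,\qquad N(t)=\#\big(S_t\cap(I\times I)\big)\ .
$$
We call the elements of $S_t$ cells. Note that $N(t)=k^2$ for $t<\theta$. If $j\in J$, the $j$-th row of $S_t$ has $u(t/p_j)$ cells and its $j$-th column has $v(t/p_j)$ cells.

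Say that $j\in J$ is \emph{inner} if $t/p_j<s_0$, and \emph{outer} otherwise. Let $h(t)$ be the number of inner indices. The definitions give three facts:
\begin{enumerate}
\item[(i)] If $j$ is inner, then $I\times\{j\}$ and $\{j\}\times I$ are contained in $S_t$.
\item[(ii)] If $(j,j')\in S_t\cap(J\times J)$, then both $j$ and $j'$ are inner.
\item[(iii)] If $h(t)>0$, then $t<\theta$, and so $N(t)=k^2$.
\end{enumerate}
Define $\la^t\in\R^d$ by
\begin{equation}\label{capa}
\la^t_j=g(t/p_j)\quad(j\in J)\ ,\qquad\la^t_x=D(t):=\frac1k\Big(N(t)+\sum_{j\in J}\varphi(t/p_j)\Big)\quad(x\in I)\ .
\end{equation}
The vector $\la^t$ is non increasing on $J$, and $D$ is a non increasing function of $t$.

Let us check that $|\la^t|=r(t)$. For an inner $j$, the number $(g+\varphi)(t/p_j)$ counts the cells of the $j$-th row together with the $k$ cells of $I\times\{j\}$. For an outer $j$, it equals $(u+v)(t/p_j)$, which counts the cells of the $j$-th row and of the $j$-th column. By (i) and (ii), each cell outside $I\times I$ is counted exactly once. The remaining $N(t)$ cells are accounted for in $kD(t)$.

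All these quantities are step functions of $t$, with finitely many steps, and they vanish for $t\ge a_1b_1$. So the integrals below are finite linear combinations with positive coefficients. We claim that
\begin{equation}\label{torta}
\int_0^\infty\uno_{r(t)}\,dt=a\otimes b\qquad\text{and}\qquad\int_0^\infty\la^t\,dt=c\ .
\end{equation}
The first identity holds because the $m$-th entry of $a\otimes b$ exceeds $t$ if and only if $r(t)\ge m$. As for the second, the integral is constant on $I$, its entries on $J$ are $\ga p_j$, and its sum is $\int r(t)\,dt=1$. These properties determine $c$.

Let $t_0=\inf\{t>0:D(t)\le k\}$. We treat the layers below and above $t_0$ separately.

\medskip\noindent
\textbf{Step 3: the layers with $t<t_0$.} Here $D(t)>k$. Write $h=h(t)$. If $h=0$, then $\la^t_{k+1}\le k<D(t)$. If $h>0$, then (ii) and (iii) give $\la^t_{k+1}\le k+h\le D(t)$. In both cases $\la^t$ is non increasing, and $D(t)-h\ge k$.

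Let $P'$ be the projection onto the span of the vectors $e_x\otimes e_y$, where $(x,y)$ runs over the cells of $S_t$ with at least one inner index. Its two marginals coincide and are diagonal. Their entries are $h$ on $I$, $\la^t_j$ at the inner indices $j$, and $0$ at the outer ones.

Let $O$ be the union of $I$ and the set of outer indices. Let $\la''\in\R^O$ equal $D(t)-h$ on $I$ and $\la^t_j$ at each outer $j$. This vector is non increasing, its sum is the integer $r(t)-\tr P'$, and its outer entries are at most $k$. Let $\ell$ be the number of outer entries equal to $k$. If $j$ is outer and $\varphi(t/p_j)>0$, then $\la^t_j=k$. Hence
$$
D(t)-h=\frac1k\Big(N(t)+\sum_{j\text{ outer}}\varphi(t/p_j)\Big)\le k+\ell\ .
$$
By Proposition \ref{proy}, there is a projection $P''$ on $\C^O\otimes\C^O$ with both marginals equal to $M_{\la''}$. It is orthogonal to $P'$. So $P'+P''$ is a projection of rank $r(t)$ with both marginals equal to $M_{\la^t}$. Thus $(\la^t,\uno_{r(t)})$ is $2$-admissible.

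\medskip\noindent
\textbf{Step 4: the layers with $t>t_0$.} Here $D(t)\le k$. By (iii) and \eqref{capa}, this forces $h(t)=0$. Therefore $\la^t\in[0,k]^d$. We shall prove that
\begin{equation}\label{media}
\int_{t_0}^\infty\big(D(t)-\la^t_{k+1}\big)\,dt\ge0\ .
\end{equation}
For $t_0<t<\theta$ the integrand is non negative, since $N(t)=k^2$. So it is enough to integrate from $t_1=\max(t_0,\theta)$.

Put $a'=\ga_ap_k$ and $b'=\ga_bp_k$, so that $a'b'=\theta$. For $t>t_1$ we have $t/p_{k+1}\ge t/p_k>s_0$, and therefore
$$
\la^t_{k+1}\le(u+v)(t/p_k)=\#\{y\in I:a'b_y>t\}+\#\{x\in I:a_xb'>t\}\ .
$$
Let $x,y\in I$. Then $a_x\ge a'$ and $b_y\ge b'$, so $a_xb_y\ge a'b_y+a_xb'-\theta$. Since $t_1\ge\theta$, it follows that
$$
(a_xb_y-t_1)_+\ge(a'b_y-t_1)_++(a_xb'-t_1)_+\ .
$$
(If at most one term on the right is positive, this is immediate from $a_x\ge a'$ and $b_y\ge b'$.) Adding over $x,y\in I$, we get
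$$
k\int_{t_1}^\infty D(t)\,dt\ge\int_{t_1}^\infty N(t)\,dt=\sum_{x,y\in I}(a_xb_y-t_1)_+\ge k\int_{t_1}^\infty\la^t_{k+1}\,dt\ .
$$
This proves \eqref{media}. By Lemma \ref{canje}, the pair $\big(\int_{t_0}^\infty\la^t\,dt,\ \int_{t_0}^\infty\uno_{r(t)}\,dt\big)$ is $2$-admissible.

\medskip
Add this pair to the integral over $0<t<t_0$ of the pairs found in Step 3. By Theorem \ref{kirwan} and \eqref{torta}, the pair $(c,\,a\otimes b)$ is $2$-admissible.
\end{proof}

\begin{cor}\label{ene}
Let $n\ge2$. Then $(\uno_d/d,\,p^{\otimes n})$ is $n$-admissible, and for every $k<d$ there is $c\in\cA_k^\flat$ such that $(c,\,p^{\otimes n})$ is $n$-admissible.
\end{cor}

\begin{proof}
Let $k<d$, and start with the state $M_p^{\otimes n}$. By Proposition \ref{nivel}, a unitary acting on the factors $1$ and $2$ makes both of their marginals equal to $M_{c^1}$, with $c^1\in\cA_k^\flat$. The reduced state of the factors $2$ and $3$ is now the product $M_{c^1}\otimes M_p$. A unitary acting on these two factors makes both of their marginals equal to $M_{c^2}$, with $c^2\in\cA_k^\flat$, and it does not change the first marginal. After $n-1$ such steps we have
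$$
(c^1,c^2,\dots,c^{n-1},c^{n-1},\,p^{\otimes n})\in\cK_n\ ,\qquad c^i\in\cA_k^\flat\ .
$$
The cone $\cK_n$ is invariant under permutations of its first $n$ components. Averaging over these permutations, and using that $\cK_n$ and $\cA_k^\flat$ are convex, we obtain $c$.

Proposition \ref{proy}, with $k=d$, shows that $\big(\frac rd\uno_d,\uno_r\big)$ is $2$-admissible for every $r\le d^2$. By Theorem \ref{kirwan}, $(\uno_d/d,\nu)$ is $2$-admissible for every eigenvalue list $\nu$ with $|\nu|=1$. The same chain of $n-1$ unitaries then gives the first assertion.
\end{proof}

\subsection*{The finite-dimensional case}

\begin{teo}\label{main}
Let $\rho$ be an invertible state on $\C^d$, and let $n\ge2$. Let $f:[0,\|\rho\|]\to[0,\infty)$ be concave, non decreasing and not identically zero. Then there is a unitary $U$ on $(\C^d)^{\otimes n}$ such that
$$
\big(U\rho^{\otimes n}U^*\big)_{(i)}=\frac{f(\rho)}{\tr f(\rho)}\ ,\qquad1\le i\le n\ .
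$$
\end{teo}

\begin{proof}
We may assume that $\rho=M_p$. Let $Q$ be the convex set of all $q$ such that $(q,p^{\otimes n})$ is $n$-admissible. We show, by downward induction on $k$, that $q^k:=p^{(k)}/Z_k$ belongs to $Q$.

By Corollary \ref{ene}, $q^d=\uno_d/d\in Q$. Let $k<d$, and suppose that $q^{k+1}\in Q$. Consider the line
$$
w(y)=y\,q^{k+1}+(1-y)\,\frac{\uno_k}k\ ,\qquad y\in\R\ .
$$
Since $p^{(k)}=p^{(k+1)}+(Z_k-Z_{k+1})\,\uno_k/k$, we have $q^k=w(Z_{k+1}/Z_k)$, and the vector \eqref{flat} equals $w(\ga Z_{k+1})$. By Corollary \ref{ene}, $w(\ga Z_{k+1})\in Q$ for some $\ga\le1/Z_k$. Also $w(1)=q^{k+1}\in Q$. As
$$
\ga Z_{k+1}\le Z_{k+1}/Z_k\le1\ ,
$$
we conclude that $q^k\in Q$.

Now let $\tilde f$ be the piecewise linear function on $[0,p_1]$, with nodes $0,p_d,\dots,p_1$, such that $\tilde f(0)=0$ and $\tilde f(p_x)=f(p_x)$ for all $x$. It is non decreasing, and it is concave because $f(0)\ge0$. Hence $\tilde f(y)=\sum_k\omega_k\min(y,p_k)$ for some $\omega_k\ge0$. This means that $(f(p_x))_x=\sum_k\omega_kZ_k\,q^k$. After normalization, this vector is a convex combination of the $q^k$, so it belongs to $Q$.
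\end{proof}

\begin{cor}\label{gibbs}
Let $\dim\cH<\infty$, $n\ge2$ and $0\le\beta'\le\beta\le\infty$. Then \eqref{stu} has a solution for every Hamiltonian $H$. Here $\rho_\infty=\lim_{\beta\to\infty}\rho_\beta$.
\end{cor}

\begin{proof}
If $\beta'=\beta$, take the identity. If $\beta'<\beta<\infty$, apply Theorem \ref{main} to $\rho_\beta$ and $f(y)=y^{\beta'/\beta}$, with $f=1$ when $\beta'=0$. The case $\beta=\infty$ follows from the compactness of the unitary group.
\end{proof}

\section{The infinite-dimensional case}

A limit of finite dimensional solutions could give an isometry instead of a unitary. To avoid this, we solve a slightly modified problem on a finite block, and we use one of its eigenvectors to supply the mass that the tail needs.

\begin{teo}\label{infi}
Let $\dim\cH=\infty$, $n\ge2$ and $0<\beta'\le\beta<\infty$. Suppose that $\tr e^{-\beta'H}<\infty$. Then there is a unitary $U$ on $\cH^{\otimes n}$ satisfying \eqref{stu}.
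\end{teo}

\begin{proof}
We may assume that $s=\beta'/\beta<1$. In a basis of eigenvectors of $H$ we have $\rho_\beta=M_p$ and $\rho_{\beta'}=M_q$, where $p_1\ge p_2\ge\dots>0$ and $q_x=\kappa\,p_x^s$ for some $\kappa>0$. Let $m$ be the multiplicity of $p_1$, and let $\Delta=p_1-p_{m+1}>0$. Fix $\delta_0$ with $0<\delta_0<p_1^{n-1}\Delta$.

For $d>m$, let $p'$ and $q'$ consist of the first $d$ entries of $p$ and $q$, and put
$$
z=|p'|\ ,\qquad\delta=\sum_{j>d}(q_j-p_j)\ ,\qquad\eta=\frac\delta{\delta_0}\ ,\qquad\omega=1-(1-\eta)z^{n-1}\ .
$$
As $d\to\infty$, the numbers $\delta$, $\eta$ and $\omega$ tend to zero. Also $q_j/p_j\to\infty$ as $j\to\infty$. We fix $d$ so large that $q_j>p_j$ for $j>d$, that $\eta<1$, and that the function
$$
f(y)=\kappa\,y^s-\omega\,y+\frac{\delta}{m\Delta^2}\,(y-p_{m+1})_+^2
$$
is increasing and concave on $[0,p_1]$. This is possible because, on $(0,p_1]$, the first derivative of $\kappa y^s$ is bounded below by a positive constant and its second derivative is bounded above by a negative constant, both independent of $d$.

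\medskip\noindent
\textbf{The finite block.} Let $\nu=(p')^{\otimes n}$. Its first $m^n$ entries equal $p_1^n$, and the next one is $p_1^{n-1}p_{m+1}$. Let $\eps$ be the $m^n$-th canonical vector of $\R^{d^n}$.

The unit vector $\phi=m^{-1/2}\sum_{x\le m}e_x^{\otimes n}$ is an eigenvector of $M_{p'}^{\otimes n}$ with eigenvalue $p_1^n$, and all its marginals equal $M_{\uno_m/m}$. Subtract from $M_{p'}^{\otimes n}$ the projection onto $\phi$, multiplied by $\delta_0$. We see that
\begin{equation}\label{par1}
\Big(z^{n-1}p'-\frac{\delta_0}m\,\uno_m\ ,\ \ \nu-\delta_0\,\eps\Big)
\end{equation}
is $n$-admissible. Both vectors are non increasing, by the choice of $\delta_0$ and because $z\ge p_1$.

Let $\mu=(f(p_x))_{x\le d}=q'-\omega p'+\frac\delta m\uno_m$. Since $|q'|=z-\delta$, we have $|\mu|=(1-\eta)z^n$. By Theorem \ref{main}, applied to $M_{p'}/z$ and $y\mapsto f(zy)$, the pair $(\mu,(1-\eta)\nu)$ is $n$-admissible. Adding to it $\eta$ times \eqref{par1}, we find that
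$$
\big(\,q'-(1-z^{n-1})\,p'\ ,\ \ \nu-\delta\,\eps\,\big)
$$
is $n$-admissible. Let $R^0$ be an operator on $(\C^d)^{\otimes n}$ with eigenvalue list $\nu-\delta\eps$, all of whose marginals equal $M_{q'}-(1-z^{n-1})M_{p'}$. Let $\psi$ be a unit eigenvector of $R^0$ with eigenvalue $p_1^n-\delta$.

\medskip\noindent
\textbf{The tail.} Consider the positive sequences
$$
b=\big(p_1^n,\ (p_j^n)_{j>d}\big)\ ,\qquad c=\big(p_1^n-\delta,\ (p_j^n+q_j-p_j)_{j>d}\big)\ .
$$
They have the same sum. Let $F$ be a non empty finite set of indices. If $F$ contains the first index, then $\sum_Fc\le\sum_Fb$. Otherwise $\sum_Fc\le\delta+\sum_Fb$, and replacing one element of $F$ by the first index increases $\sum_Fb$ by at least $p_1^{n-1}\Delta>\delta$. Hence $c\prec b$.

Let $Y$ be the closed span of $\psi$ and the vectors $e_j^{\otimes n}$, $j>d$. By Theorem \ref{sh}, there is an operator $T$ on $Y$, unitarily equivalent to $M_b$, whose diagonal in this basis is $c$. Define $R$ on $\cH^{\otimes n}$ as the direct sum of three operators: $T$ on $Y$, $R^0$ on $(\C^d)^{\otimes n}\ominus\C\psi$, and $M_p^{\otimes n}$ on the closed span of the remaining product basis vectors. Then $R$ is diagonalizable, with the same eigenvalues and multiplicities as $M_p^{\otimes n}$. So $R=U\rho_\beta^{\otimes n}U^*$ for some unitary $U$.

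It remains to compute the marginals. Any two of the chosen basis vectors of $Y$ are supported on orthogonal subspaces in each of the $n$ factors. As $n\ge2$, the off diagonal entries of $T$ do not contribute to any marginal. Thus the block $(\C^d)^{\otimes n}$ contributes $M_{q'}-(1-z^{n-1})M_{p'}$, and the product basis vectors outside it contribute a diagonal operator. The entries of the latter are $(1-z^{n-1})p_x$ for $x\le d$, and $p_j+(q_j-p_j)$ for $j>d$. Therefore $R_{(i)}=M_q$ for every $i$.
\end{proof}

\section{Some examples}

The first example shows the layers of Proposition \ref{nivel} in a small case.

\begin{exa}
Let $p=\frac16(3,2,1)$, $k=2$ and $a=b=p$. Then
$$
p\otimes p=\tfrac1{36}\,(9,6,6,4,3,3,2,2,1)\ ,\qquad Z_2=\tfrac56\ ,\qquad\ga=\tfrac76\ ,
$$
and the layers are
$$
\begin{array}{c|cccccc}
36\,t&(0,1)&(1,2)&(2,3)&(3,4)&(4,6)&(6,9)\\ \hline
r(t)&9&8&6&4&3&1\\
\la^t&(3,3,3)&(3,3,2)&(2,2,2)&(2,2,0)&(\frac32,\frac32,0)&(\frac12,\frac12,0)
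\end{array}
$$
Their integral is $c=\frac1{72}(29,29,14)$. The vector $p^{(2)}/Z_2=\frac15(2,2,1)$ lies on the segment from $c$ to $\frac13(1,1,1)$, as in the proof of Theorem \ref{main}. \EOE
\end{exa}

The next example shows that the obvious analogue of the Schur-Horn theorem is false:
$$
q\prec p\quad\not\Rightarrow\quad(q,\,p\otimes p)\ \text{ is $2$-admissible}\ .
$$

\begin{exa}\label{nomaj}
Let $d=6$, $0<\eps<1/5$, and
$$
p=(1-\eps,\,\eps,\,0,0,0,0)\ ,\qquad q=\Big(1-\eps,\,\frac\eps5,\dots,\frac\eps5\Big)\prec p\ .
$$
Suppose that $R$ has eigenvalue list $p\otimes p$ and that both of its marginals equal $M_q$. Let $\Pi=I-E_{11}$ and $w=\tr R(\Pi\otimes\Pi)$. Then
$$
1-2\eps+w=\tr R(E_{11}\otimes E_{11})\le\|R\|=(1-\eps)^2\ ,
$$
so $w\le\eps^2$. Let $X$ be the compression of $R$ to the range of $\Pi\otimes E_{11}$, regarded as an operator on the range of $\Pi$. Its trace is $\eps-w\ge\eps(1-\eps)$. On the other hand, $X$ has rank at most $4$, and $X\le\Pi R_{(1)}\Pi=\frac\eps5\Pi$. Hence $\eps(1-\eps)\le4\eps/5$, a contradiction. As $\cK_2$ is closed, the same failure occurs for nearby vectors with strictly positive entries. \EOE
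\end{exa}

\subsection*{The energy cost of correlations}
Let $\dim\cH<\infty$, and let $H$ be non scalar. Denote $S(\rho)=-\tr\rho\log\rho$ and $E(\beta)=\tr H\rho_\beta$. For a state $R$ on $\cH^{\otimes n}$, its energy and its total correlation are
$$
\mathcal E(R)=\sum_i\tr HR_{(i)}\ ,\qquad\mathcal I(R)=\sum_iS(R_{(i)})-S(R)\ .
$$
For $n=2$, $\mathcal I$ is the mutual information. The upper bound in the next result is the one of \cite{Hub}. What is new is that it is always attained.

\begin{cor}
Let $n\ge2$, $0\le\beta<\infty$ and $W\ge0$. Define $\beta'\in[0,\beta]$ by $E(\beta')=\min\big(E(\beta)+W/n,\ E(0)\big)$. Among the states $R=U\rho_\beta^{\otimes n}U^*$ with $\mathcal E(R)\le nE(\beta)+W$, the maximum of $\mathcal I(R)$ is
$$
n\,\big(S(\rho_{\beta'})-S(\rho_\beta)\big)\ .
$$
\end{cor}

\begin{proof}
Every such $R$ has entropy $nS(\rho_\beta)$. By the Gibbs variational principle,
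$$
\sum_iS(R_{(i)})\le\beta'\,\mathcal E(R)+n\log\tr e^{-\beta'H}\le nS(\rho_{\beta'})\ .
$$
The last inequality holds because either $\beta'=0$ or $\mathcal E(R)\le nE(\beta')$. The unitary of Corollary \ref{gibbs} respects the energy constraint and gives equality.
\end{proof}

\begin{rem}
The inverse of a symmetrically thermalizing unitary is optimal for the extraction of work from correlations, a problem studied in \cite{Per}. Let $0\le\beta'\le\beta<\infty$ with $\beta>0$. Consider the states with entropy $nS(\rho_\beta)$ all of whose marginals equal $\rho_{\beta'}$. By the variational principle, no unitary can lower the energy of such a state by more than $n(E(\beta')-E(\beta))$. By Corollary \ref{gibbs}, this bound is attained by some state in the class, for every $n\ge2$. \EOE
\end{rem}

\end{document}
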